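\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{When does an atom laser mode-lock?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We prove that a dark soliton circulating in a ring-shaped condensate can mode-lock an atom laser at every strength of the repulsive interaction. The model is the mean-field equation with weak uniform gain and one stroboscopic output coupler, for which the earlier evidence was numerical. We construct the periodic state, obtain the damping rate of every phonon in closed form, and give a sharp stability criterion. The state is exponentially stable if the coupler is narrow on the scale of the healing length and the soliton has a suitably large half-integer angular momentum. At angular momentum $\hbar/2$ per particle, a short and narrow strobe locks only in explicit windows of the interaction strength.
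\end{abstract}
\bigskip

\noindent
A Bose-Einstein condensate can now be replenished continuously \cite{Chen}, and it is natural to ask whether such a source can emit an endless train of mutually coherent pulses. Drummond, Eleftheriou, Huang and Kheruntsyan \cite{DEHK} proposed a way to do this. A kink, or black soliton, travels around a ring, and an output coupler fires whenever the kink passes it. They supported the proposal with a simulation, and remarked that the outcome depends delicately on the parameters.

Position-dependent loss is known to select modes in continuous atom lasers \cite{Kneer}, and numerical studies show that a static local loss attracts and stabilizes dark solitons \cite{Brazhnyi,Baals,Ceulemans}. Without gain and loss, the kink on a ring is orbitally stable \cite{GH,GLT}, but nothing relaxes toward it. Asymptotic stability under weak pinning has been proved for driven optical cavities with uniform damping \cite{Bengel}, where the unperturbed wave already has a spectral gap. The atom laser has no such gap. Its gain acts on infinitely many undamped phonons, whose frequencies accumulate modulo the strobe frequency. Moreover, the force that synchronizes the kink is only of second order in the loss. We know of no earlier proof of locking in this model, for any choice of parameters.

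Here we solve the problem for weak gain and loss. We first describe the model and state the results. We then find the phonons and their damping rates, construct the periodic state, and determine the sign of the synchronizing force.

In the dimensionless variables of Ref.~\cite{DEHK}, with the atom number absorbed into $\psi$ and the stirring switched off, the field obeys
\begin{equation}
i\psi_\tau=-\psi_{\theta\theta}+2|\psi|^2\psi+i\varepsilon\,[g-\gamma(\theta,q\tau)]\,\psi .
\label{model}
\end{equation}
Here $q$ is a positive odd integer. The kink has angular momentum $q/2$ per particle and speed $q$, so that the coupler fires once in each round trip $T=2\pi/q$. The loss profile $\gamma(\theta,s)$ is smooth, $2\pi$-periodic in both arguments, and satisfies $\gamma(-\theta,-s)=\gamma(\theta,s)$. Putting $\psi=e^{iq\theta/2-iq^2\tau/4}u(x,t)$, with $x=\theta-q\tau$ and $t=\tau$, we get
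\begin{equation}
iu_t=-u_{xx}+2|u|^2u+i\varepsilon Wu,\qquad u(x+2\pi,t)=-u(x,t),
\label{frame}
\end{equation}
where
\[
W=g-\sum_j\Gamma_j(x)e^{ijqt},\qquad
\Gamma_j(x)=\frac1{2\pi}\int\gamma(x+s,s)e^{-ijs}ds .
\]
Integrals run over $(-\pi,\pi)$ unless limits are shown, and a bar denotes the mean over $x$. The time-averaged loss $\Gamma\equiv\Gamma_0$ is even. We assume that it is nonconstant and nonincreasing on $[0,\pi]$, and write $W_0=g-\Gamma$. These assumptions hold for the Gaussian strobe of Ref.~\cite{DEHK}, summed over periodic images,
\begin{equation}
\gamma(\theta,s)\propto\sum_{l,l'}\exp\Bigl[-\frac{(\theta+2\pi l)^2}{\sigma_\theta^2}-\frac{(s+2\pi l')^2}{\sigma_\tau^2}\Bigr].
\label{gauss}
\end{equation}
In that case $\Gamma$ is a periodized Gaussian of width $(\sigma_\theta^2+\sigma_\tau^2)^{1/2}$.

At $\varepsilon=0$ the kink is $u=e^{-i\mu t}f(x)$, with
\begin{equation}
f=\frac k\xi\sn\Bigl(\frac x\xi,k\Bigr),\qquad \xi=\frac{\pi}{K},\qquad \mu=\frac{1+k^2}{\xi^2}.
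\end{equation}
Here $K$ and $E$ denote the complete elliptic integrals of modulus $k$, and $\xi$ is the healing length. With $\rho=f^2$ and $c=f'(0)=k/\xi^2$, we have
\begin{equation}
f''=(2\rho-\mu)f,\qquad f'^2=c^2-\mu\rho+\rho^2,\qquad 2\rho<2c<\mu .
\label{first}
\end{equation}
The interaction parameter of Ref.~\cite{DEHK} is $\alpha=2\bar\rho=2K(K-E)/\pi^2$, which covers $(0,\infty)$ as $k$ covers $(0,1)$. For a given $\alpha$ we choose the gain that balances the loss:
\begin{equation}
\int W_0\rho\,dx=0 .
\label{balance}
\end{equation}
This requires no fine tuning. It will follow from (\ref{number}) that $g$ increases strictly with $\alpha$, sweeping the whole interval from $\overline{\Gamma(1-\cos x)}$ to $\bar\Gamma$.

By a \emph{periodic state} we mean a solution of (\ref{model}) that stays within $O(\varepsilon)$ of the kink, up to a phase, and satisfies $\psi(\theta,\tau+T)=e^{-i\vartheta}\psi(\theta,\tau)$ for a constant $\vartheta$. Its output pulses are identical up to a fixed phase step. We say that the laser \emph{locks} if such a state exists and is exponentially stable for all sufficiently small $\varepsilon>0$. That is, every solution starting near it in the energy space $H^1$ converges to a constant phase multiple of it, at a rate at least proportional to $\varepsilon$. We call the coupler \emph{narrow} if
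\begin{equation}
\int_0^{3\xi/4}|\Gamma'|\,x^3dx>70\,\xi^2\int_{3\xi/4}^{\pi}|\Gamma'|\,x\,dx .
\label{narrow}
\end{equation}
This holds for any $\Gamma$ supported in $|x|\le3\xi/4$, and for (\ref{gauss}) when both widths are small compared with $\xi$. Finally, we define
\begin{equation}
\Omega_*=\frac14+2\alpha-\mu=\frac14+\frac{K}{\pi^2}\bigl[(3-k^2)K-4E\bigr].
\end{equation}

Our results are as follows. In (b) and (c), $\alpha$ must avoid a countable set of resonances, which is specified below and does not depend on the coupler.
\begin{itemize}
\item[(a)] \emph{For every $\alpha>0$ and every narrow coupler, the laser locks for infinitely many odd $q$. It locks for all sufficiently large odd $q$ if $\Omega_*$ is not an integer. It locks for every odd $q$ if the coupler travels with the kink, $\gamma(\theta,s)=\Gamma(\theta-s)$.}
\item[(b)] \emph{Let $q=1$, fix $\alpha$, and use the strobe (\ref{gauss}) with sufficiently small widths of fixed ratio. The laser locks if the fractional part of $\Omega_*$ exceeds $3/4$. If the fractional part is below $3/4$, the periodic state exists but is unstable.}
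\item[(c)] \emph{For any coupler and any odd $q$, define the damping rates $\Lambda_n^\pm$ by (\ref{rates}) and the stiffness $S$ by (\ref{S}). If $S\ne0$, a periodic state exists for small $\varepsilon$. The laser locks if $S$ and all the $\Lambda_n^\pm$ are positive, and the state is unstable if any of them is negative.}
\end{itemize}
The derivation uses the functions
\[
R=\int_0^x\rho,\qquad \Delta=x-\frac R{\bar\rho},\qquad
h=\Delta+\frac{f'}{\bar\rho f},\qquad I=\int_0^xW_0\rho .
\]
On $(0,\pi)$ the density increases and $W_0$ does not decrease. Hence $\Delta>0$, $h>0$ and $I<0$ there, and
\begin{equation}
\Lambda_\infty\equiv\bar\Gamma-g=\frac1{2\pi}\int W_0'\Delta\,dx>0 .
\end{equation}

We begin with the excitations of the lossless kink. A perturbation $a+ib$ obeys
\[
(a,b)_t=\mathcal L(a,b)\equiv(L_-b,-L_+a),\qquad
L_-=-\partial_x^2+2\rho-\mu,\qquad L_+=L_-+4\rho .
\]
It carries the current $J[b]=fb'-f'b$, with $J[b]'=-fL_-b$. There are four zero modes, given by
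\[
L_-f=0,\qquad L_+f'=0,\qquad L_+f_\mu=f,\qquad L_-\eta=f',
\]
where $f_\mu=\partial f/\partial\mu$ and $\eta=-fh/2$. To check the last relation, note that (\ref{first}) gives $h'=1-c^2/(\bar\rho\rho)$. Thus $J[\eta]=(c^2/\bar\rho-\rho)/2$, and
\begin{equation}
M\equiv\int J[\eta]=-2\int f'\eta=\pi\bigl(c^2/\bar\rho-\bar\rho\bigr)>0 .
\end{equation}

We recall why the remaining modes have positive energy \cite{GH,GLT}. Since $f$ and $f'$ have no zeros in $(0,\pi)$, they are the odd ground state of $L_-$ and the even ground state of $L_+$. It follows that $L_+\ge0$, with kernel spanned by $f'$, and that $\int ff_\mu>0$. The two lowest antiperiodic eigenfunctions of $L_-$ are $\cn(x/\xi)$ and $f$, so $L_-$ has exactly one negative eigenvalue. Because $\int\eta L_-\eta<0$, it is nonnegative on functions orthogonal to $f'$. The energy $\int(aL_+a+bL_-b)$ therefore defines an inner product $(\cdot,\cdot)$, equivalent to that of $H^1$, on the invariant complement of the zero modes,
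\[
Z=\{(a,b):\ a\perp f,\eta;\ \ b\perp f',f_\mu\}.
\]
On $Z$ the operator $\mathcal L$ is skew-adjoint with compact resolvent. It has a complete set of eigenvectors $(A,\pm iB)$, where $L_+A=\Omega B$, $L_-B=\Omega A$ and $\Omega>0$.

These phonons can be obtained from the squared eigenfunctions of the integrable equation \cite{BDN}. We use the following form, which can be checked directly. Given $\Omega$, choose $m$ and $\nu$ with
\[
m^2=\Omega^2+4c^2,\qquad \nu^2=m+\mu ,
\]
and put $\Pi=m+2\rho$ and $Q=\Omega^2+4\nu^2\rho=\Pi^2-4f'^2$. The function $Q$ is positive even when $\nu^2<0$, since then $\Omega^2>2\mu|\nu^2|$. Set
\begin{equation}
B=\sqrt Q\,e^{i\chi},\qquad \chi=\nu\Omega\int_0^x\frac{\Pi}{Q},\qquad A=-\frac i\nu B' .
\label{modes}
\end{equation}
By definition $QB'=(2\nu^2\rho'+i\nu\Omega\Pi)B$. Differentiating this and using (\ref{first}) gives
\begin{equation}
L_-B+i(\Omega/\nu)B'=0,
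\label{lame}
\end{equation}
which is $L_-B=\Omega A$. A further differentiation gives $L_+A=\Omega B$.

At $x=0$ we have $(B,B',A,A')=(\Omega,i\nu m,m,i\nu\Omega)$. The four choices of $\nu$, when nonzero, thus give four independent solutions, with Floquet multipliers $e^{2i\chi(\pi)}$. Those with $m<0$ cannot be antiperiodic. For $\nu^2<0$ their multipliers are positive, and at $\nu=0$ they equal $1$ by continuity. For $\nu^2>0$ an antiperiodic solution would have negative energy, because $\re(A^*B)=\Omega\Pi<0$.

For $m>0$ and $\nu>0$, let $\kappa=\chi(\pi)/\pi$ be the Bloch wave number. The Hellmann-Feynman theorem applied to (\ref{lame}) gives
\[
d\kappa\int Q\Bigl(2\chi'-\frac\Omega\nu\Bigr)=d\Bigl(\frac\Omega\nu\Bigr)\int Q\chi',
\qquad\text{that is,}\qquad
\frac{d\kappa}{d\nu}=\frac{m+2\bar\rho}{\Omega}>0 .
\]
Also $\kappa\to1/2$ as $\Omega\to0$, as one sees from
\begin{equation}
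\chi=\frac z2+\arctan\frac{2\nu f}{\Omega},\qquad z=\int_0^x\frac{2\nu\Omega}{\Pi+2f'} .
\label{z}
\end{equation}
The phonon frequencies $\Omega_1<\Omega_2<\cdots$ are therefore fixed by $\kappa=n+\frac12$ with $n\ge1$. Each has one even mode $(+)$ and one odd mode $(-)$, namely the real and imaginary parts of (\ref{modes}). Their products are
\[
2A^\pm B^\pm=\Omega m\Bigl(1+\frac{2\rho}m\pm y'\Bigr),\qquad
y=\frac{Q\sin2\chi}{2\nu\Omega m}.
\]
We shall show that these modes decay at the rates $\varepsilon\Lambda_n^\pm$, where
\begin{equation}
\Lambda_n^\pm\equiv-\frac{\int W_0A_n^\pm B_n^\pm}{\int A_n^\pm B_n^\pm}
=\frac{m_n}{\pi(m_n+2\bar\rho)}\int_0^\pi|\Gamma'|\,(\Delta\pm y_n)\,dx .
\label{rates}
\end{equation}
The second form follows from (\ref{balance}) and an integration by parts. Since $y_n\to0$ uniformly, $\Lambda_n^\pm\to\Lambda_\infty$.

Next we show that a narrow coupler damps every phonon. This follows from (\ref{narrow}), (\ref{rates}) and the bounds
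\begin{equation}
\Delta-|y_n|\ge\frac{x^3}{20\,\xi^2}\quad\Bigl(0\le x\le\frac{3\xi}4\Bigr),
\qquad |y_n|\le\frac72x\quad(0\le x\le\pi),
\label{key}
\end{equation}
which hold for all $n$ and $k$. To prove them, we measure lengths in units of $\xi$, so that $f=k\sn x$, $\mu=1+k^2$ and $0\le x\le K$. Put $r=2k/m$. Then $\Pi+2f'=m(1+re)$, where $e=\cn\dn+k\sn^2$ satisfies
\[
k\le1-(1-k)\sn^2\le e\le1 .
\]

The quantization condition requires $z(K)>2\pi$. If $\nu$ were at most $2$, we would have
\[
\frac{z'}2\le\frac{\nu\Omega}{m+2k^2}\le\frac{2\sqrt{(1-k^2)(9-k^2)}}{3+k^2}\le2\sqrt{1-k^2}\le\frac\pi K ,
\]
a contradiction. Hence $\nu>2$, $m>2$ and $r<k$. We may now write
\[
z=2\zeta\nu x\sqrt{\frac{1-r}{1+r}},\qquad
1\le\zeta\le1+r(1-k)\min\Bigl(1,\frac{x^2}3\Bigr),
\]
where $\zeta$ is the average of $(1+r)/(1+re)$ over $[0,x]$, and $r(1-k)\le1/4$. Since $Q\sin2\chi=\im[(\Omega+2i\nu f)^2e^{iz}]$, we obtain
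\begin{equation}
y=r\sn x\cos z+\zeta x\,(1-r-V)\sinc z,\qquad
|y|\le\frac{\zeta x}{z}(1-r+V),
\label{y}
\end{equation}
with $\sinc z=(\sin z)/z$ and
\[
V=\frac{\nu^2r^2\sn^2x}{1+r}\le r\mu\sn^2x\le2r\tanh^2x .
\]
The first inequality uses $\nu^2r=2k+\mu r$. The second holds because $w=\sqrt{\mu/2}\,\sn x$ obeys $w'\le1-w^2$. The global bound in (\ref{key}) is now immediate, since $\zeta\le5/4$ and $V\le2$.

Let $x\le3/4$. The mean of $\sn^2$ is at least $1/2$, and $\sn x\le\sin x$, so
\[
\Delta\ge x\sinc2x .
\]
We also have $V\le0.807\,r$, which gives $\zeta(1-r+V)\le1$ and $\zeta V\le0.845\,r$, while $\sn x\ge\tanh x\ge0.845\,x$. If $z\ge\pi/2$, then (\ref{y}) gives $|y|\le2x/\pi$. If $z\le\pi/2$, then $0\le\sinc z-\cos z\le2/\pi$, because $\sin z-z\cos z$ is convex. In this case (\ref{y}) gives $y\ge-2x/\pi$, and also
\[
y\le\zeta x(1-V)\sinc z\le x\exp\Bigl(\frac{x^2}{12}-\frac{z^2}6-V\Bigr)\le xe^{-x^2}.
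\]
In the last step we used
\[
\frac{z^2}6+V\ge\frac23\nu^2x^2\,\frac{1-r+r^2}{1+r}\ge\frac83(2\sqrt3-3)\,x^2 .
\]
It remains to note that $\sinc2x-e^{-x^2}\ge x^2/3-x^4/2\ge x^2/20$, and that $\sinc2x-2/\pi\ge0.0283\ge x^2/20$. This proves (\ref{key}).

Some restriction on the width is necessary. Let $k\to1$ at fixed $n$. Then $z(K)$ stays bounded while $K\to\infty$, so $r\to1$, $\nu\to2$, $\zeta\to1$ and $z(K)\to2n\pi$. At fixed $x$, (\ref{y}) gives
\[
\Delta+y_n\to2\tanh x\,(1-x\tanh x),
\]
which is negative for $x\ge1.2$. A flat-topped loss whose edges lie between $1.2\,\xi$ and a fixed multiple of $\xi$ therefore has $\Lambda_1^+<0$ at large $\alpha$. Returning to the original units, the same limit gives $\Omega_n\sim2n/\xi$, while $\Omega_*\sim2/\xi^2$.

We must also deal with resonances between the phonons and the strobe. Call the pair $(\alpha,q)$ \emph{nonresonant} if the $\Omega_n$ keep a positive distance from $q\mathbb Z$, and if no sum $\Omega_n+\Omega_{n'}$ and no nonzero difference $\Omega_n-\Omega_{n'}$ lies in $q\mathbb Z$. At large $\nu$, (\ref{modes}) gives $\kappa-\nu\to0$, and integration of $d\kappa/d\nu$ yields
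\[
\kappa=\nu-\frac{2\bar\rho}\nu-\frac{2(\mu\bar\rho+c^2)}{3\nu^3}+O(\nu^{-5}).
\]
Averaging $\rho''=2c^2-4\mu\rho+6\rho^2$ gives $3\overline{\rho^2}=2\mu\bar\rho-c^2$, and so
\begin{equation}
\Omega_n=n(n+1)+\Omega_*+\delta_n,\qquad
\delta_n=-\frac{4\bar\rho^{\,2}-2\overline{\rho^2}}{(n+\frac12)^2}+O(n^{-4}).
\label{asym}
\end{equation}
The numerator is positive, because $\overline{\sn^4}<\overline{\sn^2}\le2(\overline{\sn^2})^2$.

The countable set excluded in (b) and (c) consists of those $\alpha$ for which an integer occurs among the sums of two of the numbers $\Omega_*,\Omega_1,\Omega_2,\dots$, or among the differences of two with different labels. The set is countable because each such combination is analytic in $k$ and unbounded as $k\to1$. Outside it, every odd $q$ is nonresonant, and each number $e^{\pm iT\Omega_n}$ is isolated from the others.

For (a) we need nonresonant values of $q$ at \emph{every} $\alpha$. By (\ref{asym}), $\delta_n$ is eventually negative and strictly increasing to zero. When $n$ and $n'$ are both large, $\delta_n+\delta_{n'}$ is thus small and nonzero, and so is $\delta_n-\delta_{n'}$ for $n\ne n'$. Such pairs give no integer $\Omega_n\pm\Omega_{n'}$. For each remaining $n'$ and each sign, at most one large $n$ gives an integer. Only finitely many nonzero integers occur, and all large $q$ avoid them.

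If $\Omega_*$ is not an integer, (\ref{asym}) also bounds the distance of the $\Omega_n$ from $q\mathbb Z$ below, uniformly for large $q$. Suppose instead that $\Omega_*$ is an integer. It is positive, since the trial function $\sin(x/2)$ for $L_-$ gives $\mu<\frac14+4\bar\rho$. The number $d=4\Omega_*-1$ is not a square, so some prime divides it to an odd power. Consequently $d^2$ never divides
\[
(2n+1)^2+d=4[n(n+1)+\Omega_*].
\]
The same uniform bound then holds for all large odd multiples $q$ of $d^2$.

We now construct the periodic state for a nonresonant pair $(\alpha,q)$. The time-$T$ map of (\ref{frame}) is smooth in $\varepsilon$ and in $u\in H^1$. We remove the overall phase by requiring $\im u\perp f_\mu$. The number $N=\int|u|^2$ and the momentum $P=\int\im(u^*u_x)$ obey the exact laws
\begin{equation}
N_t=2\varepsilon\int W|u|^2,\qquad P_t=2\varepsilon\int W\im(u^*u_x).
\label{laws}
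\end{equation}
We complete them to smooth local coordinates $(N,X,P,v)$, where $v$ agrees to first order with the projection of $u-f$ on $Z$. We choose these so that the real kinks form the surface $P=v=0$, with $X$ the position of the node. At $\varepsilon=0$ this surface consists of fixed points that carry no current. After the rescaling $P=\varepsilon p$, $v\to\varepsilon v$, the map is therefore still smooth, and takes the form
\begin{equation}
(N,X,p)\mapsto(N,X,p)+\varepsilon T\mathbf F,\qquad
v\mapsto U(N,X)v+v_0(N,X,p)+O(\varepsilon).
\label{map}
\end{equation}

At our kink, $U=e^{T\mathcal L}|_Z$, and $1-U$ is invertible by nonresonance. We can thus solve the fixed-point equation for $v$. Substituting the solution into $\mathbf F$ at $\varepsilon=0$ defines a vector field $(\dot N,\dot X,\dot p)$ in three dimensions. By the implicit function theorem, a nondegenerate zero of this field continues to an isolated fixed point, which is a periodic state. Eliminating $v$ from the derivative of (\ref{map}) shows that the three multipliers near $1$ are $1+\varepsilon T\lambda+o(\varepsilon)$, where $\lambda$ runs over the eigenvalues of the linearized field.

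To compute the field, we center the coordinate on the kink, and write $W^X$ for $W(x+X,t)$. The first-order correction $\varepsilon(a+ib)$ obeys $a_t=L_-b+W^Xf$ and $b_t=-L_+a$. That $v$ is unchanged means that this correction is periodic, apart from the drift $t(\dot N\partial_Nf-\dot Xf')$ and a phase. Its Fourier components in time then satisfy
\begin{align}
L_-b_0&=-W_0^Xf+\dot N\partial_Nf-\dot Xf', \label{b0}\\
(L_+L_--j^2q^2)\,b_j&=L_+(\Gamma_j^Xf),\qquad j\ne0 . \label{bj}
\end{align}
From (\ref{laws}) we get $p=\int J[b_0]$ and
\begin{equation}
\dot N=2\int W_0^X\rho,\qquad
\frac{\dot p}2=\int W_0^XJ[b_0]+F(X),\qquad
F=-\sum_{j\ne0}\int(\Gamma_j^X)^*J[b_j].
\label{slow}
\end{equation}

The atom number is always stable, as was argued qualitatively in Ref.~\cite{DEHK}. Indeed, put $s=f_\mu/f$ and $w=\rho s'$. Then $w(0)=w(\pi)=0$, and $L_+f_\mu=f$ gives
\[
(w'/\rho^2)'=4w/\rho+\rho'/\rho^2 .
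\]
This rules out a nonnegative maximum of $w$ in $(0,\pi)$. Hence $s'<0$ there, and at fixed $g$
\begin{equation}
\partial_\mu\int W_0\rho=-2\int Is'<0 .
\label{number}
\end{equation}
By parity, $\dot N$ has no term linear in $X$, and it does not depend on $p$. One eigenvalue $\lambda$ is therefore negative, and the other two can be found at fixed $N$.

For these we need the force $F$. Normalize the real phonon modes by $\int A_nB_n=1$, and let sums over $n$ include both parities. Up to a multiple of $f$, which carries no current, (\ref{bj}) gives
\[
b_j=\sum_n\frac{\Omega_nB_n}{\Omega_n^2-j^2q^2}\int fB_n\Gamma_j^X .
\]
The overlaps decay faster than any power of $n$ and $j$, since $\gamma$ is smooth. The functions $J[B_n]$ and $fB_n$ have opposite parity, and $\Gamma_j(-x)=\Gamma_j(x)^*$. It follows that $F(0)=0$, so $X=p=0$ is a zero of the field. To differentiate $F$, we move the derivative onto the modes and use $J[B_n]'=-\Omega_nfA_n$. The result is
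\begin{gather}
F'(0)=\sum_{j\ne0}\sum_n\frac{\Omega_n\,c_{nj}}{\Omega_n^2-j^2q^2},\label{Fp}\\
c_{nj}=\Bigl|\int fB_n'\Gamma_j\Bigr|^2-\Bigl|\int f'B_n\Gamma_j\Bigr|^2
-\Omega_n\re\Bigl[\int fA_n\Gamma_j^*\int fB_n\Gamma_j\Bigr].\nonumber
\end{gather}

The remaining terms come from (\ref{b0}). To linear order,
\[
p=-2\int\eta L_-b_0=-M\dot X-DX,\qquad D=\int\rho hW_0'>0 .
\]
Let $Y=\int_0^x(W_0+\Lambda_\infty)$, which is periodic. Since $J[b_0]'=W_0^X\rho+\dot Xff'$ to the same order, an integration by parts gives
\[
\int W_0^XJ[b_0]=-\Lambda_\infty p-X\int(YW_0)'\rho+\pi\Lambda_\infty\bar\rho\,\dot X .
\]
Inserting these expressions in (\ref{slow}), we find that the timing error of the kink is a damped oscillator:
\begin{equation}
M\ddot X+\Bigl(D+\frac{2\pi c^2\Lambda_\infty}{\bar\rho}\Bigr)\dot X+2SX=0,
\end{equation}
\begin{equation}
S=S_0+F'(0),\qquad S_0=\int W_0'\,\rho\,\Bigl(\Lambda_\infty h-Y+\frac I\rho\Bigr)dx .
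\label{S}
\end{equation}
The mass and the friction are both positive. The periodic state thus exists when $S\neq0$. Its three slow multipliers lie inside the unit circle if $S>0$, and one of them lies outside if $S<0$.

We turn to the phonon multipliers. They accumulate on the unit circle, so perturbation theory for one mode at a time is not enough. Write the periodic state as $e^{-i\omega t}u_\varepsilon$, with $u_\varepsilon$ of period $T$ and $\omega=\mu+O(\varepsilon)$. A perturbation $w$ obeys
\[
w_t=iw_{xx}+p_1w+p_2w^*,\qquad
p_1=i\omega-4i|u_\varepsilon|^2+\varepsilon W,\qquad p_2=-2iu_\varepsilon^2 .
\]
Its propagator over one period is smooth in $\varepsilon$, and has the form
\begin{equation}
\mathcal M_\varepsilon=\exp\Bigl(\int_0^T\bar p_1\,dt\Bigr)e^{iT\partial_x^2}+\text{compact operator on }H^1 .
\label{compact}
\end{equation}
To see this, remove $\bar p_1$ and pass to the interaction picture. A single spatial harmonic of $p_1-\bar p_1$, or of $p_2$, integrates in time to a weighted shift or reflection of the Fourier modes. The weights tend to zero by the Riemann-Lebesgue lemma. By approximation in $H^1$, the first Dyson term is compact at each time. Every later term contains it as its innermost integral, and the series converges in norm. This proves (\ref{compact}).

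In real form the generator is $\mathcal L+\varepsilon(W+\mathcal JH)+O(\varepsilon^2)$, where $\mathcal J(a,b)=(b,-a)$ and $H(t)$ is symmetric and periodic. Since the spectrum of $U$ is separated from $1$, the corresponding part of $\mathcal M_\varepsilon$ is similar to $U(1+\varepsilon C)+O(\varepsilon^2)$ \cite{Kato}. Here $C$ is the compression to $Z$ of
\[
\mathcal M_0^{-1}\partial_\varepsilon\mathcal M_\varepsilon\big|_{\varepsilon=0}
=\int_0^Te^{-t\mathcal L}(W+\mathcal JH)e^{t\mathcal L}dt .
\]
In the energy inner product $U$ is unitary, and $\mathcal J$ is skew up to a compact operator. Differentiating (\ref{compact}) therefore shows that the symmetric part of $C$ is $-T\Lambda_\infty$ plus a compact operator.

By nonresonance, an eigenvector $v$ of $U$ satisfies $\mathcal Lv=\pm i\Omega_nv$ for a single $n$ and sign. Then $(v,Cv)=T(v,(W_0+\mathcal JH_0)v)$, where $H_0$ is the time average of $H$. The contribution of $H_0$ is purely imaginary. That of $W_0$ is diagonal in parity, with the values $-T\Lambda_n^\pm$ on unit vectors.

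Now take a sequence $\varepsilon\to0$. Choose spectral points $\lambda_\varepsilon$ of largest modulus in the phonon part, with unit approximate eigenvectors $v_\varepsilon$ of error $O(\varepsilon^2)$. Then
\[
|\lambda_\varepsilon|^2=1+2\varepsilon\re(v_\varepsilon,Cv_\varepsilon)+O(\varepsilon^2).
\]
Along a subsequence, $v_\varepsilon$ converges weakly to a vector $v$ that is either zero or an eigenvector of $U$. Compactness gives
\[
\re(v_\varepsilon,Cv_\varepsilon)\to-T\Lambda_\infty(1-\|v\|^2)+\re(v,Cv)\le-T\inf\Lambda_n^\pm .
\]
The spectral radius of the phonon part is thus at most $1-\varepsilon T\inf\Lambda_n^\pm+o(\varepsilon)$. The infimum is positive whenever all the rates are, since they tend to $\Lambda_\infty$.

Conversely, suppose that $e^{iT\Omega_n}$ is isolated. Its first-order splitting is given by a $2\times2$ block of $C$. By (\ref{b0}) and $L_+a_0\propto f$, the time-averaged first-order correction to the kink is odd, apart from a translation. A translation contributes a multiple of $[\partial_x,\mathcal L]$, which vanishes in this block. The block is therefore diagonal in parity, and the two multipliers have moduli $1-\varepsilon T\Lambda_n^\pm+o(\varepsilon)$.

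A fixed point of a smooth map in a Banach space attracts exponentially if its derivative has spectral radius below $1$, and is unstable if the radius exceeds $1$ \cite{Henry}. In the stable case the errors in the phase step are summable, so the overall phase also converges. This proves (c). It proves existence and the sufficient condition for locking for every nonresonant pair.

To obtain (a), we show that $S_0$ is always positive. Put $G=I/\rho-\int_0^xW_0$, so that
\[
G(0)=0,\qquad G(\pi)=\pi\Lambda_\infty,\qquad G'=-I\rho'/\rho^2 .
\]
The last factor in the integrand of (\ref{S}) equals
\begin{equation}
G(x)-G(\pi)\frac{R(x)}{R(\pi)}+\frac{\Lambda_\infty f'}{\bar\rho f}.
\label{bracket}
\end{equation}
This is positive on $(0,\pi)$ if $G$ is a concave function of $R$. Now
\[
\frac{dG}{dR}=\Bigl(-\frac IR\Bigr)\cdot\frac2\rho\cdot\frac{Rf'}{f^3}.
\]
The first factor is a running weighted average of $-W_0$, so it is positive and nonincreasing. The second decreases. For the third, we use $f$ as the integration variable in $R$. With $s=\sn^2(x/\xi)$, this gives
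\[
\frac{Rf'}{f^3}=\int_0^1t^2\sqrt{\frac{(1-s)(1-k^2s)}{(1-st^2)(1-k^2st^2)}}\;dt ,
\]
which also decreases. Hence $G$ is concave in $R$, and $S_0>0$.

Neither $S_0$ nor $c_{nj}$ depends on $q$. Let $q\to\infty$ through the nonresonant values found above. Each term of (\ref{Fp}) tends to zero, and is bounded by $|c_{nj}|$ divided by the distance of $\Omega_n$ from $q\mathbb Z$. By dominated convergence $S\to S_0>0$. Together with (\ref{key}), this proves the first two statements of (a).

For a coupler that travels with the kink, (\ref{frame}) is autonomous and does not contain $q$. We may therefore use any nonresonant auxiliary period. Time translates of the resulting fixed point are again fixed points. As it is isolated, it must be stationary up to a phase. This completes (a).

Finally we derive the windows (b). Set $q=1$ and $\sigma=\sigma_\tau$, and normalize (\ref{gauss}) by $\int\Gamma=1$. Then $\Gamma_j$ is the periodization of $\sigma^{-1}$ times a fixed complex Gaussian in $(x/\sigma,\sigma j)$, and $\int\Gamma_j=e^{-\sigma^2j^2/4}$. Since (\ref{bracket}) is $O(1/x)$, the term $S_0$ stays bounded as $\sigma\to0$.

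By (\ref{modes}), the normalized modes are $O(1)$, their derivatives are $O(n)$, and their antiderivatives are $O(1/n)$. Also $|f|\le c|x|$. We estimate each overlap directly when $\sigma n\le1$, and by parts when $\sigma n>1$. With $w_j=(1+\sigma|j|)^{-4}$, this bounds each of
\[
\int fB_n'\Gamma_j,\qquad n\int fA_n\Gamma_j,\qquad n\int fB_n\Gamma_j,\qquad
\int\bigl[f'B_n-cB_n(0)\bigr]\Gamma_j
\]
by a constant times $w_j\min(\sigma n,1)$. Hence
\[
c_{nj}=-c^2B_n(0)^2e^{-\sigma^2j^2/2}+O\bigl(w_j\min(\sigma n,1)\bigr).
\]
Here $B_n(0)^2=1/\pi+O(n^{-2})$ for the even modes, and $B_n(0)=0$ for the odd ones. Because the $\Omega_n$ keep away from the integers, splitting the sum at $|j|=\Omega_n/2$ gives
\[
\sum_j\frac{w_j\,\Omega_n}{|\Omega_n^2-j^2|}=O\Bigl(|\ln\sigma|\min\Bigl(1,\frac1{\sigma n^2}\Bigr)\Bigr).
\]
We sum the errors over $n$, and add the bounded contribution of $j=0$, to get
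\begin{equation}
S=-\frac{c^2}\pi\sum_{n=1}^\infty\sum_{j=-\infty}^\infty
\frac{\Omega_n\,e^{-\sigma^2j^2/2}}{\Omega_n^2-j^2}+O(\ln^2\sigma),
\label{double}
\end{equation}
where each frequency is now counted once.

Write $e^{-\sigma^2j^2/2}=\langle\cos j\sigma t\rangle$, where the brackets denote an average over a standard normal variable $t$. The Fourier series
\[
\sum_j\frac{\Omega\cos js}{\Omega^2-j^2}=\pi\bigl(\cot\pi\Omega\,\cos\Omega s+\sin\Omega|s|\bigr),\qquad |s|\le2\pi,
\]
turns the inner sum in (\ref{double}) into
\[
\pi\cot\pi\Omega_n\,\langle\cos\sigma\Omega_nt\rangle+\pi\langle\sin\sigma\Omega_n|t|\rangle+O(\sigma/\Omega_n).
\]
The error comes from $|t|>2\pi/\sigma$, after one integration by parts. By (\ref{asym}), the sum over $n$ becomes a Riemann sum in $v=n\sqrt\sigma$, with $\cot\pi\Omega_n\to\cot\pi\Omega_*$. Its terms are dominated by a multiple of $(1+v^2)^{-1}$. The Fresnel integrals $\int_0^\infty\cos(v^2t)\,dv$ and $\int_0^\infty\sin(v^2|t|)\,dv$ are equal. Their truncations are $O(|t|^{-1/2})$, so they may be taken inside the average. We arrive at
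\begin{equation}
S=-\frac{c^2}{\sqrt\sigma}\,\bigl(1+\cot\pi\Omega_*\bigr)\int_0^\infty e^{-v^4/2}dv+o(\sigma^{-1/2}).
\end{equation}
The leading term is positive exactly when the fractional part of $\Omega_*$ lies between $3/4$ and $1$. For small $\sigma$ the coupler is narrow, so all phonons are damped, and (b) follows from (c).

Half-integer angular momentum is thus not enough to hold the laser in lock. A wide coupler can amplify a standing phonon. A short strobe drives the phonons off resonance, and their reaction on the kink can push it out of step. The first failure is cured by focusing the coupler within the soliton core, and the second by tuning $\alpha$ into a window, by using a faster kink, or by moving the coupler with the kink. These mechanisms may underlie the sensitivity reported in Ref.~\cite{DEHK}. We make no claim about the particular parameters simulated there, however, since we have not estimated how small $\varepsilon$ and $\sigma$ must be. Our results concern the one-dimensional mean-field equation near the locked state, and do not address capture from a stirred uniform condensate or quantum noise.

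\end{document}
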